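\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[Sharp conditions for semi-classical states]{Sharp conditions for semi-classical states\\ of the Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the equation
\[
-\e^2\Delta u+Vu=\e^{-\alpha}(I_\alpha*u^p)u^{p-1}\quad\text{in }\R^N,
\]
with a continuous potential $V\ge0$ that has a positive local minimum, in the whole range $\frac{N+\alpha}N<p<\frac{N+\alpha}{(N-2)_+}$. Above an explicit exponent $p_*\le2$, we prove that solutions concentrating at the minimum exist for all small $\e$ if and only if the equation has, for one value of $\e$, a positive supersolution near infinity. For $p=2$ and $\alpha\ge N-2$ we obtain a spectral threshold with a sharp constant, which allows $V$ to vanish. For the remaining exponents we find the critical rates at which $V$ may decay and vanish at points. This answers several questions of Moroz and Van Schaftingen. The existence proofs rest on a bounded penalization of the nonlocal term.
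\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Introduction}
This paper is concerned with positive solutions, for small $\e>0$, of the Choquard equation
\begin{equation}\label{P}\tag{$\mathcal P_\e$}
-\e^2\Delta u+Vu=\e^{-\alpha}(I_\alpha*u^p)u^{p-1}\quad\text{in }\R^N.
\end{equation}
Here $N\ge1$, $\alpha\in(0,N)$, $V\in C(\R^N;[0,\infty))$, and
$I_\alpha(x)=\frac{\Gamma((N-\alpha)/2)}{\Gamma(\alpha/2)\pi^{N/2}2^\alpha}|x|^{\alpha-N}$
is the Riesz potential. The case $N=3$, $\alpha=p=2$ is the Choquard--Pekar, or Schr\"odinger--Newton, equation. We assume throughout that
\begin{equation}\label{standing}
\frac{N+\alpha}N<p<\frac{N+\alpha}{(N-2)_+}
\qquad\text{and}\qquad
0<m:=\inf_\Lambda V<\inf_{\partial\Lambda}V
\end{equation}
for a bounded open set $\Lambda$, and we put $\M=\{a\in\Lambda:V(a)=m\}$. The range of $p$ is exactly the one in which the limiting equation
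\begin{equation}\label{limit}\tag{$\mathcal P_*$}
-\Delta Q+mQ=(I_\alpha*Q^p)Q^{p-1}\quad\text{in }\R^N
\end{equation}
has a ground state \cite{MVSg}. For the local Schr\"odinger equation, a well such as $\Lambda$ traps a family of concentrating solutions \cite{dPF}. For \eqref{P}, a spike creates a long-range attraction, and its existence depends on how small $V$ is far from the well.

The first concentrating solutions of the Choquard--Pekar equation were obtained by J.~Wei and M.~Winter \cite{WW} and, for slowly decaying potentials, by S.~Secchi \cite{S10}. V.~Moroz and J.~Van Schaftingen \cite{MVS} constructed them for $p\ge2$ under any of the following assumptions:\footnote{These are the three cases treated in the proof of \cite[proposition 4.3]{MVS}. The wording of \cite[theorem 1]{MVS} also allows an arbitrary $V$ when $N=3$, $p=2$ and $\alpha<1$, but compactly supported potentials are then excluded by \cite[theorem 1]{MVSl}.}
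\begin{itemize}
\item[(V$_1$)] $N\ge3$ and $p>1+\max(\alpha,\frac{\alpha+2}2)/(N-2)$;
\item[(V$_2$)] $p>2$ and $\liminf_{|x|\to\infty}V(x)|x|^2>0$;
\item[(V$_3$)] $p=2$, $\alpha\ge N-2$ and $\inf_{\R^N}V(x)(1+|x|^{N-\alpha})>0$.
\end{itemize}
They left open the case $p<2$ and, for $p=2$ and $\alpha\ge N-2$, existence for potentials with zeros \cite[sections 6.1 and 6.2]{MVS}.

S.~Cingolani and K.~Tanaka \cite{CT} treated $p<2$, together with general nonlinearities and multiplicity, when $N\ge3$ and $0<\inf V\le\sup V<\infty$. For $\alpha=2$, $p<2$ and $V$ close to a positive constant, S.~Secchi \cite{S26} has recently reached other critical points of $V$, by means of the nondegeneracy theorem of J.~Xia, C.~Zhang and X.~Zhang \cite{XZZ}. The results of Y.~Deng, S.~Peng and X.~Yang \cite{DPY} on the fractional equation allow decaying potentials but require $p\ge2$. Concentration \emph{at} the zeros of $V$ is a different r\'egime, studied in \cite{VSX}. To our knowledge, concentration in $\Lambda$ has remained open for $p<2$ when $\inf V=0$, and for $p=2$, $\alpha\ge N-2$ when $V$ has zeros that are not excluded by \cite[theorem 4]{MVS}.

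We treat both situations, and we replace (V$_1$) and (V$_2$) by a necessary and sufficient condition. The results are organized by the exponents
\[
p_*=\begin{cases}\frac{2N}{2N-\alpha-2}&\text{if }\alpha<N-2,\\ 2&\text{if }\alpha\ge N-2,\end{cases}
\qquad
\gamma_*=2N-\alpha-\frac{2N}p,
\qquad
\sigma_*=\frac{4(p-1)(N-\alpha)}{p\,(2-\gamma_*)}.
\]
By \eqref{standing}, $\gamma_*>0$. If $p\le2$, then $p>p_*$ if and only if $\gamma_*>2$. The exponent $\sigma_*$ is used only for $p\le p_*$, with $\sigma_*=\infty$ if $\gamma_*=2$.

We write $\jp x=(1+|x|^2)^{1/2}$, $L_\e=-\e^2\Delta+V$,
\[
\norm\varphi_\e^2=\int_{\R^N}\e^2|\nabla\varphi|^2+V\varphi^2,\qquad
D(f,g)=\int_{\R^N}(I_\alpha*f)g,\qquad D(f)=D(f,f),
\]
and $H^1_V$ denotes the completion of $C_c^\infty(\R^N)$ for $\norm\cdot_\e$. A \emph{positive supersolution} in an open set $\Omega$ is a positive locally Lipschitz function $u$ with $\int_\Omega u^p\jp x^{\alpha-N}<\infty$ and $L_\e u\ge\e^{-\alpha}(I_\alpha*(\chi_\Omega u^p))u^{p-1}$ weakly in $\Omega$. A \emph{positive solution} satisfies the equality in $\Omega=\R^N$. A \emph{spike family in $\Lambda$} is a family of positive solutions $u_\e\in H^1_V$ with $D(u_\e^p)<\infty$, defined for all small $\e>0$, for which there are points $a_\e\in\Lambda$ such that
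\begin{itemize}
\item[(S$_1$)] $V(a_\e)\to m$ as $\e\to0$;
\item[(S$_2$)] every sequence $\e_n\to0$ has a subsequence along which $u_\e(a_\e+\e\,\cdot)$ converges locally uniformly to a positive ground state of \eqref{limit};
\item[(S$_3$)] $\norm{u_\e}_{L^\infty(\R^N\setminus B_{\e R}(a_\e))}\to0$ as $\e\to0$ and $R\to\infty$.
\end{itemize}
These properties imply the conclusions of \cite[theorems 1 and 6]{MVS}.

\subsection{The case $p>p_*$}
In this range a Liouville theorem at infinity is the only possible obstruction.

\begin{theorem}\label{T1}
Let $p>p_*$. There is a spike family in $\Lambda$ if and only if, for some $\e>0$ and some $R>0$, \eqref{P} has a positive supersolution in $\R^N\setminus\bar B_R$.
\end{theorem}

In particular, neither the well nor the values of $V$ on a bounded set play any role.

\begin{corollary}\label{C2}
Let $p>p_*$. There is a spike family in $\Lambda$ in each of the following cases:
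\begin{itemize}
\item[(a)] $N\ge3$, $p>1+\frac{\alpha+2}{2(N-2)}$ and, if $\alpha\ge N-2$, $p>1+\frac\alpha{N-2}$;
\item[(b)] $\liminf_{|x|\to\infty}V(x)|x|^2>0$;
\item[(c)] $V\ge V_0$ outside a ball, where $V_0\ge0$ is continuous, $\mathbb Z^N$-periodic and not identically zero.
\end{itemize}
\end{corollary}

Cases (a) and (b) contain (V$_1$) and (V$_2$). For example, if $N=5$ and $\alpha=2$, no condition at infinity is needed for $\frac53<p<\frac73$. Case (c) gives new potentials even for $p>2$.

\subsection{The locally linear case $p=2$, $\alpha\ge N-2$}
All ground states of \eqref{limit} now have the same mass $M=\int Q^2$ (see section~\ref{slimit}). Put $I_\M(x)=\max_{a\in\M}I_\alpha(x-a)$ and
\[
\theta_\e=\sup\Bigl\{\e^{N-\alpha}\int_{\R^N\setminus\Lambda}I_\M\varphi^2:\varphi\in C_c^\infty(\R^N),\ \norm\varphi_\e\le1\Bigr\},
\qquad \Theta=\limsup_{\e\to0}\theta_\e\in[0,\infty].
\]

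\begin{theorem}\label{T3}
Let $p=2$ and $\alpha\ge N-2$. If $\alpha=N-2$, assume that $\liminf_{|x|\to\infty}V(x)|x|^2>0$.
\begin{itemize}
\item[(i)] If $M\Theta<1$, there is a spike family in $\Lambda$.
\item[(ii)] If $M\Theta>1$ and $\M$ is a single point, there is no spike family in $\Lambda$.
\end{itemize}
\end{theorem}

Assumption (V$_3$) implies $\Theta=0$. Suppose that only $\liminf_{|x|\to\infty}V(x)|x|^{N-\alpha}>0$, and let $Z=V^{-1}(0)$. The computation of $\Theta$ in proposition~\ref{PTheta} has the following consequences.
\begin{itemize}
\item[--] If $\alpha>N-2$, $Z$ is finite and $V(x)/|x-b|^{\sigma_*}\to\infty$ as $x\to b$ for each $b\in Z$, there is a spike family. Here $\sigma_*=\frac4{\alpha+2-N}-2$ is the exponent of the nonexistence result \cite[theorem 4]{MVS}.
\item[--] If $\alpha=N-2$, there is a spike family whenever $|Z|\le c_N\dist(Z,\M)^N$, where $c_N>0$ depends only on $N$. Thus $V$ may vanish on an open set.
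\item[--] For the Choquard--Pekar equation $\sigma_*=2$, so nondegenerate zeros are exactly critical. Let $V\in C^2$ have only such zeros and let $\M=\{a\}$. There is a spike family if
\[
4\pi|a-b|\,\tr\sqrt{\tfrac12\nabla^2V(b)}>M\qquad\text{for every }b\in Z,
\]
and there is none if the opposite strict inequality holds for some $b\in Z$.
\end{itemize}

When $\alpha=N-2$ and $V$ decays faster than $|x|^{-2}$, small supersolutions may exist. A bound on the mass of solutions is given in \cite[theorem 5]{MVS}, where it is asked whether this prevents concentration. It prevents positive solutions altogether.

\begin{theorem}\label{T4}
Let $N\ge3$, $p=2$ and $\alpha=N-2$. If $R^{2-N}\int_{B_{2R}\setminus B_R}V\to0$ as $R\to\infty$, then \eqref{P} has no positive solution for any $\e>0$.
\end{theorem}

Together with the Liouville theorem \cite[theorem 1 and the lines preceding it]{MVSl}, this settles the case of compactly supported potentials: a spike family exists if and only if $p>p_*$ and condition (a) of corollary~\ref{C2} holds.

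\subsection{The locally sublinear case $p<2$, $p\le p_*$}
For the remaining exponents both the decay and the zeros of $V$ matter.

\begin{theorem}\label{T5}
Let $p<2$ and $p\le p_*$.
\begin{itemize}
\item[(i)] Assume that $V$ has finitely many zeros (possibly none) and that, for some $\gamma<\gamma_*$ and $\sigma<\sigma_*$,
\[
\liminf_{|x|\to\infty}V(x)|x|^\gamma>0,\qquad
\liminf_{x\to b}\frac{V(x)}{|x-b|^\sigma}>0\quad\text{at each zero }b.
\]
Then there is a spike family in $\Lambda$.
\item[(ii)] If $V(x)=O(|x|^{-\gamma_*})$ at infinity, \eqref{P} has no positive solution for any $\e>0$.
\item[(iii)] If $p<p_*$ and $V(x)=o(|x-b|^{\sigma_*})$ as $x\to b$ for some $b$, there is no spike family in $\Lambda$.
\end{itemize}
\end{theorem}

Part (ii) is essentially contained in \cite{MVSl}; we include it to show that $\gamma_*$ is optimal. For $N=3$, $\alpha=2$ and $\frac53<p<2$, the critical rates are $\gamma_*=4-\frac6p$ and $\sigma_*=\frac{2(p-1)}{3-p}$.

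\subsection{Discussion of the method}
We modify the nonlinearity outside $\Lambda$, following M.~del Pino and P.~Felmer \cite{dPF}, and we take from \cite{MVS} the idea of building the modification from a supersolution $w_\e$. The penalized density in \cite{MVS} grows linearly in $u$, which calls for weighted inequalities and a nonlocal comparison principle. Ours is bounded by $2w_\e^p$. The exterior then contributes a uniformly small perturbation, and the local comparison principle for $L_\e$ removes the penalization. The other ingredients are a uniform decay estimate inside the well, valid also for $p<2$, and three constructions of $w_\e$. No uniqueness or nondegeneracy for \eqref{limit} is used.

\section{The penalized problem}

\subsection{Basic inequalities}
Unless $\e$ is fixed, constants are independent of small $\e$. Since $V\ge m$ on $\Lambda$, the Poincar\'e inequality embeds $H^1_V$ continuously in $H^1_{\rm loc}(\R^N)$ in every dimension. As $D(f)=\norm{I_{\alpha/2}*f}_{L^2}^2$, the form $D$ satisfies the Cauchy--Schwarz inequality. The Hardy--Littlewood--Sobolev inequality \cite[theorem 4.3]{LL} reads $D(f)\le C\norm f_{L^{2N/(N+\alpha)}}^2$. The exponent $s_0=\frac{2Np}{N+\alpha}$ lies in $(2,\frac{2N}{(N-2)_+})$.

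\begin{lemma}[Bounds on Riesz potentials]\label{Lriesz}
For $F\ge0$, $y\in\R^N$ and $r>0$,
\begin{align}
\int_{\R^N}\frac{F(z)\,dz}{\max(r,|z-y|)^{N-\alpha}}&\le Cr^{-\frac{N-\alpha}2}D(F)^{\frac12},\label{R1}\\
\norm{I_\alpha*F}_{L^\infty}&\le C\norm F_{L^\infty}^{\frac{N-\alpha}{N+\alpha}}D(F)^{\frac\alpha{N+\alpha}}.\label{R2}
\end{align}
\end{lemma}
\begin{proof}
We have $I_\alpha*\chi_{B_r(y)}(z)\ge cr^N\max(r,|z-y|)^{\alpha-N}$ and $D(\chi_{B_r(y)})=Cr^{N+\alpha}$, so \eqref{R1} follows from the Cauchy--Schwarz inequality. Hence $I_\alpha*F\le Cr^\alpha\norm F_{L^\infty}+Cr^{-(N-\alpha)/2}D(F)^{1/2}$, and we optimize in $r$.
\end{proof}

\begin{lemma}[Comparison principle]\label{Lcomp}
Let $\Omega\subseteq\R^N$ be open, let $u\in H^1_V$ be continuous, and let $w\ge0$ be locally Lipschitz near $\bar\Omega$. If $L_\e u\le L_\e w$ in $\Omega$ and $u<w$ on $\partial\Omega$, then $u\le w$ in $\Omega$.
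\end{lemma}
\begin{proof}
Take $\varphi_n\in C_c^\infty$ converging to $u$ in $H^1_V$ and put $u_n=\min(u,\varphi_n)$, so that $\norm{u_n-u}_\e\le\norm{\varphi_n-u}_\e$. The function $\zeta_n=\chi_\Omega(u_n-w)_+$ belongs to $H^1$ and has compact support in $\Omega$. Testing the inequality with it, we get
\[
\norm{\zeta_n}_\e^2=(u_n-w,\zeta_n)_\e\le(u_n-u,\zeta_n)_\e\le\norm{\varphi_n-u}_\e\norm{\zeta_n}_\e.
\]
Thus $\zeta_n\to0$ in $H^1_V$, while $\zeta_n\to\chi_\Omega(u-w)_+$ in $L^2_{\rm loc}$.
\end{proof}

The next lemma is a local form of the usual bootstrap (compare \cite[proposition 4.1]{MVSg}).

\begin{lemma}[Local bounds]\label{Lreg}
Let $v\ge0$ on $B_2$ and $F\ge0$ on $\R^N$ satisfy $\norm v_{H^1(B_2)}+D(F)\le C_0$. Assume that $F\le v^p$ and $-\Delta v\le(I_\alpha*F)v^{p-1}$ in $B_2$. Then, with $C=C(C_0,N,\alpha,p)$, we have $v+I_\alpha*F\le C$ in $B_1$ and
\begin{equation}\label{mean}
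\norm v_{L^\infty(B_{1/2})}\le Cr^{-N}\int_{B_1}v+Cr^2\qquad\text{for }0<r<\tfrac12.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $v$ is bounded in $L^s(B)$, where $s\ge s_0$ and $\bar B_1\subset B\subseteq B_2$ is a concentric ball; this holds for $s=s_0$. On smaller balls $I_\alpha*(\chi_{\R^N\setminus B}F)$ is bounded by \eqref{R1}. By the Young and H\"older inequalities, $(I_\alpha*F)v^{p-1}$ is bounded there in $L^q$ whenever
\[
1>\frac1q>\kappa(s):=\Bigl(\frac ps-\frac\alpha N\Bigr)_++\frac{p-1}s;
\]
note that $\kappa(s)\le\kappa(s_0)=1-1/s_0$. So $v$ is the sum of a subharmonic function and a function bounded in $W^{2,q}$. On a still smaller ball it is therefore bounded in $L^{s'}$ for every $s'\in[1,\infty]$ with $1/s'>\kappa(s)-2/N$. The gain is
\[
\frac1s-\kappa(s)+\frac2N=\min\Bigl(\frac{\alpha+2}N-\frac{2p-2}s,\frac2N-\frac{p-2}s\Bigr)
\ge\min\Bigl(\frac{N+\alpha-p(N-2)}{Np},\frac2N\Bigr)>0.
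\]
After finitely many steps $v$ is bounded near $\bar B_1$, and then so is $I_\alpha*F$. Thus $-\Delta v\le C$ in $B_1$, and the mean value inequality gives \eqref{mean}.
\end{proof}

\subsection{The limiting problem}\label{slimit}
On $H^1(\R^N)$ let
\[
|v|_m^2=\int|\nabla v|^2+mv^2,\qquad S=\inf_{v\ne0}\frac{|v|_m^2}{D(|v|^p)^{1/p}},\qquad A=S^{\frac p{p-1}},\qquad E=\frac{p-1}{2p}A.
\]
We use three facts from \cite[sections 2--4]{MVSg}. First, $S>0$ is attained, and the positive ground states of \eqref{limit} are the nonnegative minimizers normalized by $|Q|_m^2=D(Q^p)=A$. Second, they satisfy the Poho\v zaev identity
\[
(N-2)\int|\nabla Q|^2+Nm\int Q^2=\frac{N+\alpha}pD(Q^p).
\]
For $p=2$ this gives $M=\frac{\alpha+4-N}{4m}A$; by scaling, $M$ is independent of $m$ when $\alpha=N-2$. Third, if $(v_n)$ is bounded in $L^{s_0}$ and $v_n\to v$ almost everywhere, then
\begin{equation}\label{BL}
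D(|v_n|^p)-D(|v_n-v|^p)\to D(|v|^p).
\end{equation}

\begin{lemma}[Compactness of minimizing sequences]\label{Lcc}
If $v_n\ge0$, $\limsup|v_n|_m^2\le A$ and $\liminf D(v_n^p)\ge A$, then, up to a subsequence and translations, $v_n$ converges in $H^1$ to a positive ground state.
\end{lemma}
\begin{proof}
We recall the standard argument. Since $SA^{1/p}=A$, both quantities tend to $A$. In particular $v_n\not\to0$ in $L^{s_0}$. By Lions' vanishing lemma \cite[lemma 1.21]{W} we may assume that $v_n\to Q\ne0$ weakly and almost everywhere. With $\tau=D(Q^p)/A\in(0,1]$, \eqref{BL} gives
\[
A=|Q|_m^2+\lim|v_n-Q|_m^2\ge A\bigl(\tau^{1/p}+(1-\tau)^{1/p}\bigr).
\]
Hence $\tau=1$, $|Q|_m^2=A$, and the convergence is strong.
\end{proof}

\subsection{Barriers and the penalized functional}
Let $U=\{\dist(\cdot,\Lambda)<2d\}$ and $U'=\{\dist(\cdot,\Lambda)<d\}$, with $d$ so small that $V>m$ on $\bar U\setminus\Lambda$. Fix $\eta\in C_c^\infty(U;[0,1])$ equal to $1$ on $U'$. Observe that $I_\M$ is comparable to $\jp x^{\alpha-N}$ on $\R^N\setminus\Lambda$.

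A \emph{barrier} is a family of positive locally Lipschitz functions $w_\e$ on $\R^N$, defined for small $\e$, such that
\begin{itemize}
\item[(B$_1$)] $D(w_\e^p)=o(\e^{N+\alpha})$ and $\sup_UI_\alpha*w_\e^p=O(\e^N)$;
\item[(B$_2$)] $w_\e\ge c\e^k$ on $\partial\Lambda$, for some $c,k>0$ with $k(2-p)<N-\alpha$;
\item[(B$_3$)] $L_\e w_\e\ge\e^{-\alpha}\bigl(\nu_\e\e^NI_\M+2I_\alpha*w_\e^p\bigr)w_\e^{p-1}$ in $\R^N\setminus\bar\Lambda$, where either $\nu_\e\to\infty$, or $p=2$ and $\liminf\nu_\e>M$.
\end{itemize}
We fix a barrier until the end of section~\ref{sback}.

We pass to the variable $y=x/\e$. Put $V_\e(y)=V(\e y)$, $\eta_\e(y)=\eta(\e y)$, $\omega(y)=w_\e(\e y)$ and $\Lambda_\e=\Lambda/\e$, and define $U_\e$, $U'_\e$ similarly. Let $X_\e=H^1_{V_\e}$, with $\norm v^2=\int|\nabla v|^2+V_\e v^2$. Then (B$_1$) becomes
\begin{equation}\label{B1r}
\delta_\e:=D(\omega^p)^{1/2}\to0,\qquad I_\alpha*\omega^p\le C\e^{N-\alpha}\quad\text{in }U_\e.
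\end{equation}
Let $f(t)=t^{p-1}$ for $0\le t\le1$ and $f(t)=(1-p(t-1))_+$ for $t\ge1$. Define
\[
g(y,s)=\begin{cases}s_+^{p-1}&\text{if }y\in\Lambda_\e,\\ \omega(y)^{p-1}f\bigl(s_+/\omega(y)\bigr)&\text{if }y\notin\Lambda_\e,\end{cases}
\qquad G(y,s)=p\int_0^sg(y,t)\,dt.
\]
We have $0\le g\le s_+^{p-1}$ and $0\le G\le s_+^p$, and the upper bounds are equalities if $y\in\Lambda_\e$ or $s\le\omega(y)$. Moreover
\begin{equation}\label{gout}
g\le\omega^{p-1},\qquad G\le2\omega^p,\qquad 0\le sg\le2\omega^p\qquad\text{outside }\Lambda_\e.
\end{equation}
Omitting the variable $y$, the penalized functional is $J(v)=\frac12\norm v^2-\frac1{2p}D(G(v))$, and the penalized equation is
\begin{equation}\label{Q}\tag{$\mathcal Q_\e$}
-\Delta v+V_\e v=\bigl(I_\alpha*G(v)\bigr)g(v)\quad\text{in }\R^N.
\end{equation}
By \eqref{gout}, and because $|\nabla\eta_\e|\le C\e$ and $V_\e\ge m$ on $U_\e$, every $v\in X_\e$ satisfies
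\begin{gather}
0\le D(G(v))^{1/2}-D(\chi_{\Lambda_\e}v_+^p)^{1/2}\le2\delta_\e,\label{pert}\\
|\eta_\e v|_m^2\le\norm{\eta_\e v}^2\le(1+C\e)\norm v^2.\label{cut}
\end{gather}

\subsection{Solutions of the penalized problem}
\begin{proposition}[Existence at the ground state level]\label{Pex}
For small $\e$, \eqref{Q} has a positive solution $v_\e\in X_\e\cap C^1(\R^N)$, and
\begin{equation}\label{level}
\limsup_{\e\to0}\norm{v_\e}^2\le A,\qquad\lim_{\e\to0}D(\chi_{\Lambda_\e}v_\e^p)=A.
\end{equation}
\end{proposition}
\begin{proof}
We first work in $H^1_0(B_n)$, with $B_n\supset\Lambda_\e$. This space embeds compactly in $L^{s_0}$, so $J$ is of class $C^1$ on it and its nonlocal part has a compact derivative. We have
\[
2pJ(v)-J'(v)v=(p-1)\norm v^2+D\bigl(G(v),g(v)v-G(v)\bigr)
\]
and $|g(v)v-G(v)|\le2\omega^p$. Therefore
\begin{equation}\label{coer}
\bigl|2pJ(v)-J'(v)v-(p-1)\norm v^2\bigr|\le2\delta_\e D(G(v))^{1/2}=2\delta_\e\bigl(p\norm v^2-2pJ(v)\bigr)^{1/2}.
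\end{equation}
Palais--Smale sequences are thus bounded, hence precompact.

In what follows $o(1)$ refers to $\e\to0$ and is uniform in $n$. If $\norm v^2=A$, then \eqref{pert}, \eqref{cut} and the definition of $S$ give $D(G(v))\le A+o(1)$, so $J(v)\ge E-o(1)$. Next take $a\in\M$, a positive ground state $Q$, and $\zeta\in C_c^\infty(\Lambda;[0,1])$ equal to $1$ near $a$. For $\varphi_\e(y)=\zeta(\e y)Q(y-a/\e)$, dominated convergence gives $\norm{\varphi_\e}^2\to A$ and $D(\varphi_\e^p)\to A$. Hence $\max_{t\ge0}J(t\varphi_\e)=E+o(1)$, and $J(t\varphi_\e)\to-\infty$ as $t\to\infty$.

The mountain pass theorem \cite[theorem 2.10]{W} yields a critical point $v_{\e,n}$ at a level $E+o(1)$. It is nonnegative, as one sees by testing with its negative part. By \eqref{coer}, $\norm{v_{\e,n}}^2=A+o(1)$. Then $D(G(v_{\e,n}))=A+o(1)$, and by \eqref{pert}, $D(\chi_{\Lambda_\e}v_{\e,n}^p)=A+o(1)$.

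Now fix $\e$ and let $n\to\infty$. Along a subsequence $v_{\e,n}\to v_\e$ weakly in $X_\e$, in $L^{s_0}_{\rm loc}$ and almost everywhere. Moreover $D(|G(v_{\e,n})-G(v_\e)|)\to0$: on $\Lambda_\e$ we use the Hardy--Littlewood--Sobolev inequality, and outside we use \eqref{gout} and dominated convergence. For $\varphi\in C_c^\infty$, $g(v_{\e,n})\varphi\to g(v_\e)\varphi$ in $L^{2N/(N+\alpha)}$. So $v_\e$ solves \eqref{Q} and satisfies \eqref{level}. By lemma~\ref{Lreg}, $\Delta v_\e$ is locally bounded. Thus $v_\e\in C^1$, and $v_\e>0$ by the strong maximum principle.
\end{proof}

\section{Asymptotics of the penalized solutions}

\subsection{Convergence to a ground state}
\begin{proposition}[Concentration]\label{Pconc}
There are points $a_\e=\e y_\e$ with $\dist(a_\e,\M)\to0$ such that every sequence $\e_n\to0$ has a subsequence along which $v_\e(y_\e+\cdot)$ converges locally uniformly to a positive ground state. Moreover $v_\e\le C$ in $U'_\e$ and, with $\sup\emptyset=0$,
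\[
\Psi(r):=\sup\{v_\e(y):y\in\bar\Lambda_\e,\ |y-y_\e|\ge r\}\to0\qquad\text{as }\e\to0,\ r\to\infty.
\]
\end{proposition}
\begin{proof}
Let $\tilde v_\e=\eta_\e v_\e$ and let $y_\e$ maximize $y\mapsto\int_{B_1(y)}\tilde v_\e^2$. By \eqref{cut}, \eqref{level} and lemma~\ref{Lcc}, along a subsequence some translates $\tilde v_\e(z_\e+\cdot)$ converge in $H^1$ to a ground state. Then $y_\e-z_\e$ is bounded, so after a further extraction we may take $z_\e=y_\e$. Furthermore
\[
0\le\int_{U_\e}(V_\e-m)\tilde v_\e^2=\norm{\tilde v_\e}^2-|\tilde v_\e|_m^2\to0.
\]
Since $\int_{B_1(y_\e)}\tilde v_\e^2\ge c>0$ and $V>m$ on $\bar U\setminus\M$, we obtain $\dist(a_\e,\M)\to0$.

Lemma~\ref{Lreg} applies with $F=G(v_\e)$ and a uniform constant around every point of $U'_\e$. Hence $v_\e$ and $\Delta v_\e$ are uniformly bounded in $U'_\e$, and the convergence is locally uniform. The convergence in $H^1$ shows that $\int_{|y-y_\e|>r}\tilde v_\e^2\to0$ as $\e\to0$ and $r\to\infty$, and \eqref{mean} gives the last assertion.
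\end{proof}

\subsection{Uniform decay inside the well}
For $p<2$, ground states of \eqref{limit} decay like $|y|^{-(N-\alpha)/(2-p)}$ \cite{MVSg}, as do all positive finite energy solutions (see \cite[section 2]{XZZ} and the work quoted there). We need this rate uniformly in $\e$ and up to $\partial\Lambda_\e$. The use of Young's inequality below comes from \cite{MVSg}.

\begin{proposition}[Uniform decay]\label{Pdecay}
Let $\beta=\frac{N-\alpha}{2-p}$ if $p<2$, and let $\beta>0$ be arbitrary if $p\ge2$. For small $\e$, $v_\e(y)\le C\jp{y-y_\e}^{-\beta}$ in $\bar\Lambda_\e$.
\end{proposition}
\begin{proof}
Translate so that $y_\e=0$, and write $v=v_\e$, $K=I_\alpha*G(v)$ and $\mu(r)=1+\int_{B_r\cap\Lambda_\e}v^p$. We estimate $\Psi(3r)$ for $r\ge1$. We may assume that $3r\le\diam\Lambda/\e$, since otherwise $\Psi(3r)=0$. Then $\e^{N-\alpha}\le Cr^{\alpha-N}$. Splitting $G(v)$ over $\Lambda_\e\cap B_r$, $\Lambda_\e\setminus B_r$ and $\R^N\setminus\Lambda_\e$, and using \eqref{R2} and \eqref{B1r}, we find
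\begin{equation}\label{K}
K\le K_r:=Cr^{\alpha-N}\mu(r)+C\Psi(r)^{p\frac{N-\alpha}{N+\alpha}}\qquad\text{in }U'_\e\setminus B_{2r}.
\end{equation}
By \eqref{R1},
\begin{equation}\label{mu}
\mu(r)\le Cr^{(N-\alpha)/2}.
\end{equation}

Let $y\in\bar\Lambda_\e$ with $|y|\ge3r$, and let $\rho=r\min(1,d/\diam\Lambda)$. Then $B_\rho(y)\subset U'_\e\setminus B_{2r}$, and $v\le C$ on this ball. If $-\Delta v+\frac m2v\le h$ on it for a constant $h\ge0$, comparison with
\[
z\mapsto\frac{2h}m+C\sum_{i=1}^N\frac{\cosh(\sqrt{m/2}\,(z_i-y_i))}{\cosh(\sqrt{m/(2N)}\,\rho)}
\]
gives
\begin{equation}\label{loc}
v(y)\le2h/m+Ce^{-cr}.
\end{equation}
If $p\ge2$, then \eqref{K}, \eqref{mu} and proposition~\ref{Pconc} give $Kv^{p-2}\le m/2$ on the ball when $r$ is large and $\e$ is small. We take $h=0$ and the conclusion follows.

Let $p<2$. By Young's inequality, $Kv^{p-1}\le\frac m2v+CK^{1/(2-p)}$. So \eqref{loc} holds with $h=CK_r^{1/(2-p)}$, and since $\mu\ge1$,
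\[
\Psi(3r)\le C\Psi(r)^\vartheta+C\bigl(r^{\alpha-N}\mu(r)\bigr)^{\frac1{2-p}},
\qquad\vartheta=\frac{p(N-\alpha)}{(2-p)(N+\alpha)}.
\]
The inequality $p>\frac{N+\alpha}N$ is equivalent to $\vartheta>1$. By proposition~\ref{Pconc} there is $R\ge1$ such that the first term on the right is at most $\frac123^{-\beta}\Psi(r)$ for $r\ge R$ and small $\e$.

Suppose that $\mu(r)\le Cr^s$ for $r\ge1$, where $0\le s\le\frac{N-\alpha}2$, and put $\beta_s=\frac{N-\alpha-s}{2-p}\le\beta$. Then
\[
(3r)^{\beta_s}\Psi(3r)\le\tfrac12r^{\beta_s}\Psi(r)+C\qquad\text{for }r\ge R.
\]
As $\Psi$ is bounded, iteration gives $\Psi(r)\le Cr^{-\beta_s}$. In turn, $\mu(r)\le Cr^{s'}$ for every $s'\ge0$ with $s'>N-p\beta_s$. The function $s\mapsto N-p\beta_s-s$ is increasing, and its value at $s=\frac{N-\alpha}2$ is $\frac{N+\alpha}2(1-\vartheta)<0$. Starting from \eqref{mu}, we therefore reach $s=0$ in finitely many steps, and $\beta_0=\beta$.
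\end{proof}

\section{Return to the Choquard equation}

\subsection{From barriers to solutions}\label{sback}
\begin{proposition}[Removal of the penalization]\label{Pmain}
If there is a barrier, there is a spike family in $\Lambda$.
\end{proposition}
\begin{proof}
Let $u_\e(x)=v_\e(x/\e)$. In proposition~\ref{Pdecay} we can take $\beta>\max(k,N/p)$; for $p<2$ this follows from (B$_2$) and from $\gamma_*>0$. Since $\dist(a_\e,\M)\to0$, for small $\e$
\begin{equation}\label{bdry}
u_\e\le C\e^\beta<w_\e\qquad\text{on }\partial\Lambda.
\end{equation}
Also $M_\e=\e^{-N}\int_\Lambda u_\e^p$ is bounded. If $p=2$, then $M_\e\to M$ by dominated convergence.

Fix a small $r>0$ and split $\Lambda$ into $B_r(a_\e)$ and its complement. When $\dist(a_\e,\M)<r$,
\[
I_\alpha*(\chi_\Lambda u_\e^p)\le\bigl((1+Cr)M_\e\e^N+C(\e/r)^{\beta p}\bigr)I_\M\qquad\text{in }\R^N\setminus\Lambda.
\]
If first $r$ and then $\e$ are small enough, the right-hand side is at most $\nu_\e\e^NI_\M$. By \eqref{Q}, \eqref{gout} and (B$_3$),
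\[
L_\e u_\e\le\e^{-\alpha}\bigl(\nu_\e\e^NI_\M+2I_\alpha*w_\e^p\bigr)w_\e^{p-1}\le L_\e w_\e\qquad\text{in }\R^N\setminus\bar\Lambda.
\]
Lemma~\ref{Lcomp} and \eqref{bdry} give $u_\e\le w_\e$ outside $\Lambda$. Hence $G(v_\e)=v_\e^p$ and $g(v_\e)=v_\e^{p-1}$, so that $u_\e$ solves \eqref{P} and $D(v_\e^p)\le C$.

Properties (S$_1$) and (S$_2$) are in proposition~\ref{Pconc}. By \eqref{R1}, \eqref{level} and the Poincar\'e inequality, $v_\e$ is bounded in $H^1(B_2(y))$ uniformly in $y\in\R^N$ and $\e$. If $|y-y_\e|\ge R$, then \eqref{R1} applied to $\omega^p$ gives $\int_{B_1(y)}v_\e^p\le C\Psi(R-1)^p+C\delta_\e$. Now \eqref{mean} yields (S$_3$).
\end{proof}

\subsection{Barriers for $p>p_*$}
A supersolution near infinity need not have finite energy. We replace it by one that does. Minimization below a supersolution (see \cite[section I.2]{St}) and energy bounds from stability (see \cite{CR}) are classical devices for local equations.

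\begin{lemma}[An entire supersolution of finite energy]\label{Lsuper}
Assume that $(\mathcal P_{\e_0})$ has a positive supersolution $w_0$ in $\R^N\setminus\bar B_R$. Then there are $\delta>0$ and a positive $z\in C^1(\R^N)$ such that $D(z^p)<\infty$ and $L_{\e_0}z\ge\delta(I_\alpha*z^p)z^{p-1}$ in $\R^N$.
\end{lemma}
\begin{proof}
Write $L=L_{\e_0}$ and extend $w_0$ by zero. Take smooth functions $\xi,\psi$ with values in $[0,1]$ such that $\xi=0$ on $B_{R+1}$, $\xi=1$ outside $B_{R+2}$, $\psi=1$ on $B_{R+3}$ and $\psi=0$ outside $B_{R+4}$. The solution $h\in H^1_V$ of $Lh=\psi$ is positive and $C^1$. By lemma~\ref{Lcomp} in $\R^N\setminus\bar B_{R+4}$ and by continuity, $h\le Cw_0$ outside $B_{R+2}$.

Since $w_0$ is locally Lipschitz, $L(\xi w_0)\ge\xi Lw_0-C_1\psi$ for some $C_1>0$. So $w=\xi w_0+(C_1+1)h$ satisfies
\[
Lw\ge\e_0^{-\alpha}\xi\,(I_\alpha*w_0^p)w_0^{p-1}+\psi.
\]
Outside $B_{R+3}$ we have $w\le Cw_0$ and $I_\alpha*w^p\le CI_\alpha*w_0^p+C\jp x^{\alpha-N}\le C'I_\alpha*w_0^p$. On $B_{R+3}$ the function $(I_\alpha*w^p)w^{p-1}$ is bounded. Hence, for some $\delta>0$,
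\begin{equation}\label{wsup}
Lw\ge2\delta\bigl((I_\alpha*w^p)w^{p-1}+\psi\bigr)\qquad\text{in }\R^N.
\end{equation}

The functional
\[
\Phi(z)=\frac12\norm z_{\e_0}^2-\frac\delta{2p}D(z_+^p)-\delta\int\psi z
\]
is coercive and weakly lower semicontinuous on $\{z\in H^1_0(B_n):z\le w\}$. Let $z_n$ be a minimizer and $\zeta=(z_n-w/2)_+$. As $z_n-t\zeta$ is admissible for $t\ge0$, \eqref{wsup} gives
\[
(z_n,\zeta)_{\e_0}\le\delta\int\bigl((I_\alpha*w^p)w^{p-1}+\psi\bigr)\zeta\le(w/2,\zeta)_{\e_0}.
\]
Thus $\zeta=0$, that is, $z_n\le w/2$. The constraint is therefore inactive: $z_n$ solves the Euler--Lagrange equation in $B_n$, and so $z_n\ge0$. Moreover $t\mapsto\Phi(tz_n)$ attains its minimum over $[0,2]$ at $t=1$. Its first and second derivatives there give
\[
(2p-1)\delta D(z_n^p)\le\norm{z_n}_{\e_0}^2=\delta D(z_n^p)+\delta\int\psi z_n.
\]
It follows that $(2p-2)D(z_n^p)\le\int\psi w$ and that $(z_n)$ is bounded in $H^1_V$. A subsequence converges weakly and almost everywhere to some $z$ with $0\le z\le w$. By Fatou's lemma $D(z^p)<\infty$, and by dominated convergence $Lz=\delta((I_\alpha*z^p)z^{p-1}+\psi)$. The right-hand side is locally bounded, so $z$ is $C^1$ and positive.
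\end{proof}

\begin{proof}[Proof of theorem~\ref{T1}]
A positive solution is a supersolution in every exterior domain. Conversely, let $z$ be given by lemma~\ref{Lsuper}. Choose $k\ge N/p$ with
\[
N-\alpha-k(2-p)>2.
\]
If $p>2$, any large $k$ will do. If $p_*<p\le2$, take $k=N/p$, for which the left-hand side is $\gamma_*$. Put $w_\e=\e^kz$. As $I_\alpha*z^p$ is locally bounded, (B$_1$) and (B$_2$) hold. For $\e\le\e_0$ we have $L_\e z\ge(\e/\e_0)^2L_{\e_0}z$ because $V\ge0$. Therefore
\[
L_\e w_\e\ge\lambda_\e\e^{N-\alpha}(I_\alpha*z^p)w_\e^{p-1},\qquad
\lambda_\e=\delta\e_0^{-2}\e^{2+k(2-p)-(N-\alpha)}\to\infty.
\]
Since $I_\alpha*w_\e^p\le\e^NI_\alpha*z^p$, and $I_\alpha*z^p\ge cI_\M$ outside $\Lambda$, (B$_3$) holds with $\nu_\e=c(\lambda_\e-2)$. We conclude by proposition~\ref{Pmain}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{C2}]
Let $w$ be comparable to $|x|^{-t}$ outside $B_1$ and zero in $B_1$, where
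\begin{equation}\label{t}
tp>\alpha,\qquad tp\ne N,\qquad\min(tp,N)-\alpha+t(p-2)>2.
\end{equation}
Then $I_\alpha*w^p\le C|x|^{\alpha-\min(tp,N)}$, and $(I_\alpha*w^p)w^{p-2}=o(|x|^{-2})$ at infinity. By theorem~\ref{T1} it suffices to have $L_\e w\ge c|x|^{-2}w$ near infinity for one $\e$.

In case (a), \eqref{t} holds for some $t\in(0,N-2)$. Indeed, take $t$ close to $N-2$ if $p\ge2$, and slightly larger than $\frac{\alpha+2}{2p-2}$ if $p<2$; in the latter case we use that $p>p_*$ is equivalent to $(\alpha+2)(2-p)<(2p-2)(N-\alpha-2)$. Then $w=|x|^{-t}$ satisfies $-\Delta w=t(N-2-t)|x|^{-2}w$.

In cases (b) and (c), take $t$ large if $p>2$ and slightly larger than $N/p$ if $p\le2$, so that \eqref{t} holds. In case (b), use $w=|x|^{-t}$ and a small $\e$. In case (c), let $\phi\in C^1$ be the positive periodic eigenfunction of $-\Delta+V_0$, whose eigenvalue $\lambda$ is positive. Then $w=\phi|x|^{-t}$ satisfies $L_1w\ge(\lambda-C/|x|)w$ near infinity.
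\end{proof}

\subsection{Barriers for $p=2$}
Here the barrier solves a linear equation, and its decay comes from a weighted estimate of Agmon type \cite{Ag}.

\begin{proof}[Proof of theorem~\ref{T3} (i)]
Choose $\nu'>\nu>M$ with $\nu'\Theta<1$. Put $W=\nu'\e^{N-\alpha}I_\M\chi_{\R^N\setminus\Lambda}$ and fix $R\ge1$ with $\bar U\subset B_R$. For small $\e$ and all $\varphi\in H^1_V$,
\begin{gather}
q(\varphi):=\norm\varphi_\e^2-\int W\varphi^2\ge c\norm\varphi_\e^2,\qquad
\e^{N-\alpha}\int\jp x^{\alpha-N}\varphi^2\le C\norm\varphi_\e^2,\label{q1}\\
\e^2\int_{\R^N\setminus B_R}|x|^{-2}\varphi^2\le o(1)\norm\varphi_\e^2.\label{q2}
\end{gather}
Indeed \eqref{q1} follows from the definition of $\Theta$ and from $V\ge m$ on $\Lambda$. If $\alpha>N-2$, \eqref{q2} follows from \eqref{q1}. If $\alpha=N-2$, it follows from the assumption on $V$, after enlarging $R$.

Let $\psi\in C_c^\infty(B_R;[0,1])$ equal $1$ on $U$. By \eqref{q1} there is $h\in H^1_V$ with $L_\e h=Wh+\psi$. Testing with its negative part gives $h\ge0$, and $h$ is then positive and $C^1$. Since $L_\e\eta\le C\psi$, lemma~\ref{Lcomp} gives $h\ge c\eta$.

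Let $\xi=\min(n,\max(1,|x|/R)^{2N})$. This function is Lipschitz, equals $1$ on $B_R$, is constant near infinity, and satisfies $|\nabla\xi|\le2N\xi/|x|$. Testing the equation with $\xi^2h$, we find
\[
c\norm{\xi h}_\e^2\le q(\xi h)=\int\psi\xi h+\e^2\int|\nabla\xi|^2h^2\le C\e^{-\frac{N-\alpha}2}\norm{\xi h}_\e+o(1)\norm{\xi h}_\e^2,
\]
uniformly in $n$. So $\norm{\xi h}_\e\le C\e^{-(N-\alpha)/2}$. Using \eqref{q1} and letting $n\to\infty$, we obtain $\norm{\jp x^Nh}_{L^2}\le C\e^{-N}$. As $-\e^2\Delta h\le Ch+\psi$, the local estimate for subsolutions \cite[theorem 8.17]{GT} gives
\[
h(x)\le C\e^{-N/2}\norm h_{L^2(B_\e(x))}+C\sup_{B_\e(x)}\psi\le C\e^{-2N}\jp x^{-N}.
\]
Put $w_\e=\e^{3N}h$. Then $w_\e\le C\e^N\jp x^{-N}$ and $I_\alpha*w_\e^2\le C\e^{2N}\jp x^{\alpha-N}$, which gives (B$_1$). Condition (B$_2$) holds with $k=3N$. Finally $L_\e w_\e\ge Ww_\e$, and $2I_\alpha*w_\e^2\le(\nu'-\nu)\e^NI_\M$ outside $\Lambda$ for small $\e$. So (B$_3$) holds with $\nu_\e=\nu$, and proposition~\ref{Pmain} applies.
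\end{proof}

\begin{proposition}[Computation of the threshold]\label{PTheta}
Let $p=2$, $\liminf_{|x|\to\infty}V(x)|x|^{N-\alpha}>0$ and $Z=V^{-1}(0)$.
\begin{itemize}
\item[(a)] If $\alpha=N-2$, then
\[
\Theta=\sup\Bigl\{\int_ZI_\M\varphi^2:\varphi\in H^1(\R^N),\ \varphi=0\text{ a.e.\ outside }Z,\ \int|\nabla\varphi|^2\le1\Bigr\}
\le\frac{C_N|Z|^{2/N}}{\dist(Z,\M)^2}.
\]
\item[(b)] Let $\alpha>N-2$ and let $Z$ be finite. Assume that at each $b\in Z$, as $y\to0$, either $V(b+y)/|y|^{\sigma_*}\to\infty$, or $V(b+y)/P_b(y)\to1$ for a continuous function $P_b$ that is homogeneous of degree $\sigma_*$ and positive outside $0$. Put $e_b=\infty$ in the first case, and let $e_b>0$ be the lowest eigenvalue of $-\Delta+P_b$ in the second. Then $\Theta=\max_{b\in Z}I_\M(b)/e_b$, with $\Theta=0$ if $Z=\emptyset$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Here $\theta_\e$ is the supremum of $\int_{\R^N\setminus\Lambda}I_\M\varphi^2$ over the $\varphi\in H^1_V$ with $\int|\nabla\varphi|^2+\e^{-2}V\varphi^2\le1$. It is thus at least the stated supremum. Conversely, almost maximizers $\varphi_\e$ are bounded in $\dot H^1$. Along subsequences they converge weakly and in $L^2_{\rm loc}$ to a function that vanishes outside the compact set $Z$. Outside a large ball, $\int I_\M\varphi_\e^2\le C\int V\varphi_\e^2\le C\e^2$. This proves the equality. The upper bound follows from the H\"older and Sobolev inequalities.

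(b) We use the standard localization argument \cite{Si}. Take a smooth partition $\zeta_0^2+\sum_b\zeta_b^2=1$, where $\zeta_b=1$ near $b$ and $\zeta_b$ is supported in a small ball $B_r(b)$. The gradients of these functions are supported in a compact set where $V>0$, so
\[
\norm{\zeta_0\varphi}_\e^2+\sum_b\norm{\zeta_b\varphi}_\e^2\le(1+C_r\e^2)\norm\varphi_\e^2.
\]
On the support of $\zeta_0$ we have $I_\M\chi_{\R^N\setminus\Lambda}\le C_rV$, so this part contributes $O(\e^{N-\alpha})$ to $\theta_\e$. With $\rho=\e^{(\alpha+2-N)/2}$ we have $\e^2\rho^{-2}=\rho^{\sigma_*}=\e^{N-\alpha}$. The change of variables $x=b+\rho y$ then shows that, for any $e<e_b$ and small $r$,
\[
\norm{\zeta_b\varphi}_\e^2\ge e\,\e^{N-\alpha}\int\zeta_b^2\varphi^2;
\]
if $e_b=\infty$, we compare $V$ with a large multiple of $|x-b|^{\sigma_*}$. Letting $\e\to0$, $r\to0$ and $e\to e_b$ gives the upper bound for $\Theta$. The test functions $\varphi((x-b)/\rho)$, with $\varphi\in C_c^\infty$, give the lower bound.
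\end{proof}

For $P_b(y)=\frac12y\cdot\nabla^2V(b)y$ one has $e_b=\tr\sqrt{\nabla^2V(b)/2}$, which gives the condition stated after theorem~\ref{T3}.

\subsection{Barriers for $p<2$, $p\le p_*$}
Put $\ell=\alpha(2-p)/p$. Then $\gamma_*+\ell=2(p-1)(N-\alpha)/p$, so that
\begin{equation}\label{sigma}
\sigma_*=\frac{2(\gamma_*+\ell)}{2-\gamma_*}>\ell.
\end{equation}

\begin{proof}[Proof of theorem~\ref{T5} (i)]
Increasing $\sigma$, we may assume that $\ell<\sigma<\sigma_*$. Put
\[
s=\frac\sigma{2-p},\qquad t=\frac{N-\alpha-\gamma}{2-p},\qquad\rho=T\e^{\frac2{\sigma+2}},
\]
where the constant $T$ is fixed below. Then $sp>\alpha$ and $tp>N$. For each zero $b$ take a cut-off function $\zeta_b$ with values in $[0,1]$, equal to $1$ on $B_{r_0}(b)$ and supported in $B_{2r_0}(b)$, these balls being disjoint. Define
\[
h(x)=\sum_b\zeta_b(x)(\rho^2+|x-b|^2)^{-s/2}+\Bigl(1-\sum_b\zeta_b(x)\Bigr)\jp x^{-t}.
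\]
We claim that, for large $T$ and small $\e$,
\begin{equation}\label{claim}
L_\e h\ge c\jp x^{\alpha-N}h^{p-1}\qquad\text{in }\R^N.
\end{equation}
Outside the balls $B_{r_0}(b)$, $h$ is comparable to $\jp x^{-t}$, $|\Delta h|\le C\jp x^{-2}h$ and $V\ge c\jp x^{-\gamma}$ with $\gamma<2$. Hence $L_\e h\ge c\jp x^{-\gamma}h$, which is \eqref{claim} by the choice of $t$. In $B_{r_0}(b)$, with $r=|x-b|$, we have $V\ge cr^\sigma$ and
\[
h^{p-2}=(\rho^2+r^2)^{\sigma/2},\qquad
-\frac{\Delta h}h=s\,\frac{N\rho^2+(N-s-2)r^2}{(\rho^2+r^2)^2},\qquad
\frac{\e^2}{\rho^2}=\frac{\rho^\sigma}{T^{\sigma+2}}.
\]
There is $\kappa=\kappa(N,s)>0$ such that $-\Delta h\ge c\rho^{-2}h$ for $r\le\kappa\rho$, and \eqref{claim} holds there. For $r\ge\kappa\rho$ we have $V\ge ch^{p-2}$ and $\e^2|\Delta h|\le CT^{-\sigma-2}h^{p-1}$, with $c$ and $C$ independent of $T$. Taking $T$ large proves the claim.

Since $sp>\alpha$, scaling gives $I_\alpha*(\rho^2+|\cdot|^2)^{-sp/2}\le C\rho^{\alpha-sp}$. Evaluating at the centre shows also that $\int_{B_{2r_0}(b)}h^p\le C\rho^{\alpha-sp}$. As $tp>N$, we deduce that
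\begin{equation}\label{hp}
\int h^p\le C\rho^{\alpha-sp},\qquad I_\alpha*h^p\le C\rho^{\alpha-sp}\jp x^{\alpha-N}.
\end{equation}
With $\beta=\frac{N-\alpha}{2-p}$, \eqref{sigma} and $\sigma<\sigma_*$ give
\[
\beta p-N-\frac{2(sp-\alpha)}{\sigma+2}=\frac p{2-p}\cdot\frac{2(\gamma_*+\ell)-\sigma(2-\gamma_*)}{\sigma+2}>0.
\]
We can thus choose $k\in(0,\beta)$ with $\e^{kp}\rho^{\alpha-sp}\le C\e^N$. For $w_\e=\e^kh$, condition (B$_2$) is clear, and \eqref{hp} gives $I_\alpha*w_\e^p\le C\e^N\jp x^{\alpha-N}$ and $D(w_\e^p)\le C\e^{2N}$, hence (B$_1$). By \eqref{claim}, (B$_3$) holds with $\nu_\e=c\e^{k(2-p)-(N-\alpha)}-C\to\infty$. Proposition~\ref{Pmain} completes the proof.
\end{proof}

\section{Nonexistence results}
As in \cite{MVSl,MVS}, we start from the positivity principle. Testing \eqref{P} with $\varphi^2/u$ shows that every positive solution satisfies
\begin{equation}\label{AAP}
\e^{-\alpha}\int(I_\alpha*u^p)u^{p-2}\varphi^2\le\norm\varphi_\e^2\qquad\text{for all }\varphi\in C_c^\infty(\R^N).
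\end{equation}

\subsection{The locally linear case}
\begin{proof}[Proof of theorem~\ref{T3} (ii)]
Let $\M=\{a\}$ and let $(u_\e)$ be a spike family, so that $a_\e\to a$. Take a sequence along which $\theta_\e\to\Theta$ and $u_\e(a_\e+\e\,\cdot)\to Q$. For fixed $R$, keeping only the contribution of $B_{\e R}(a_\e)$, we get
\[
I_\alpha*u_\e^2\ge\e^N\Bigl(\int_{B_R}Q^2-o(1)\Bigr)I_\M\qquad\text{uniformly in }\R^N\setminus\Lambda.
\]
By \eqref{AAP}, $\Theta\int_{B_R}Q^2\le1$. Letting $R\to\infty$ gives $M\Theta\le1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T4}]
Let $u$ be a positive solution. The first step is that of \cite[proposition 5.3]{MVS}. For $\varphi\in C_c^\infty(\R^N\setminus\{0\})$, apply \eqref{AAP} to $\varphi(\cdot/R)$ and divide by $\e^2R^{N-2}$. As $R\to\infty$,
\[
\e^{-N}\iint I_\alpha(z-x/R)\,u(x)^2\varphi(z)^2\,dx\,dz\le\int|\nabla\varphi|^2+o(1).
\]
By Fatou's lemma, $u\in L^2$ and $\e^{-N}\norm u_{L^2}^2\int I_\alpha\varphi^2\le\int|\nabla\varphi|^2$. Since $N\ge3$, this extends to all $\varphi\in H^1(\R^N)$.

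We now move the pole of $I_\alpha$ to an arbitrary point $x$ and average with respect to the probability measure $u(x)^2dx/\norm u_{L^2}^2$. This removes $V$ from \eqref{AAP}:
\[
\e^{-\alpha}\int(I_\alpha*u^2)\varphi^2\le\e^2\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1(\R^N).
\]
Let $\zeta_R=\zeta(\cdot/R)$, with $\zeta\in C_c^\infty$ equal to $1$ on $B_1$. Testing \eqref{P} with $\zeta_R^2u$ gives
\[
\norm{\zeta_Ru}_\e^2=\e^{-\alpha}\int(I_\alpha*u^2)(\zeta_Ru)^2+\e^2\int|\nabla\zeta_R|^2u^2
\le\e^2\int|\nabla(\zeta_Ru)|^2+\frac C{R^2}.
\]
Hence $\int Vu^2=0$, which is impossible since $V>0$ on $\Lambda$.
\end{proof}

\subsection{The locally sublinear case}
\begin{proof}[Proof of theorem~\ref{T5} (ii) and (iii)]
For a ball or an annulus $B$, Jensen's inequality gives
\begin{equation}\label{jensen}
\int_Bu^{p-2}\ge|B|^{\frac2p}\Bigl(\int_Bu^p\Bigr)^{-\frac{2-p}p}.
\end{equation}

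(ii) Fix $\e$ and let $B=B_{2R}\setminus B_R$ with $R$ large. A standard cut-off $\varphi$, equal to $1$ on $B$ and supported in $B_{3R}\setminus B_{R/2}$, has $\norm\varphi_\e^2\le CR^{N-\gamma_*}$ because $\gamma_*\le2$. On $B$ we have $I_\alpha*u^p\ge cR^{\alpha-N}\int_{B_{2R}}u^p$. Since $\alpha-N+2N/p=N-\gamma_*$, \eqref{AAP} and \eqref{jensen} yield
\[
\int_{B_{2R}}u^p\le C\Bigl(\int_{B_{2R}\setminus B_R}u^p\Bigr)^{\frac{2-p}p}.
\]
As $0<\frac{2-p}p<1$, this implies $u\in L^p$. The right-hand side then tends to $0$, so $u=0$, a contradiction.

(iii) Let $(u_\e)$ be a spike family, $B=B_\rho(b)$ with $\rho\le1$, and $X=\int_Bu_\e^p$. By (S$_2$), $\int_\Lambda u_\e^p\ge c\e^N$. Hence, on $B$,
\[
I_\alpha*u_\e^p\ge c\max(\e^N,\rho^{\alpha-N}X)\ge c\,\e^{N\frac{2p-2}p}(\rho^{\alpha-N}X)^{\frac{2-p}p}.
\]
We insert this and \eqref{jensen} in \eqref{AAP}, with a cut-off equal to $1$ on $B$ and supported in $B_{2\rho}(b)$. The powers of $X$ cancel, and after division by $\rho^N$,
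\[
c\,\e^{\gamma_*}\rho^\ell\le\e^2\rho^{-2}+o(\rho^{\sigma_*}).
\]
Take $\rho=T\e^{2/(\sigma_*+2)}$. By \eqref{sigma} the three terms carry the same power of $\e$. Letting $\e\to0$ gives $cT^\ell\le T^{-2}$ for every $T>0$, which is absurd.
\end{proof}

\section{Concluding remarks}

\subsection{Borderline cases}
Theorem~\ref{T3} does not decide the case $M\Theta=1$, where lower order terms should matter. If $\M$ has several isolated points, the theorem can be applied to a small well around each of them. For $\alpha=N-2$, potentials with $\liminf_{|x|\to\infty}V(x)|x|^2=0$ that do not satisfy the assumption of theorem~\ref{T4} are not covered. Theorem~\ref{T5} does not decide the exact rate $\sigma=\sigma_*$.

\subsection{General zero sets}
For $p<2$ and $p\le p_*$ we have only constructed barriers when the zero set of $V$ is finite. Proposition~\ref{Pmain} holds without this restriction, so existence for other zero sets reduces to the construction of a barrier. We do not know a criterion in this range that applies to all potentials.

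\end{document}
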